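\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vs}{\varsigma}

\title[The sharp rate for the telegraph process]{The sharp Wasserstein rate between Brownian motion and the Goldstein--Kac telegraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact order of the path Wasserstein distance, with quadratic average cost, between the telegraph process and its Brownian limit. Measured in mean free paths, the distance stays bounded as the time horizon grows, and it converges to a positive constant. The previously available bounds grow at least logarithmically. The upper bound comes from a single coupling on the half-line whose error has an exponential moment bounded uniformly in time. When the two flip rates differ, we show that the distance instead grows like the square root of the logarithm of the horizon.
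\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

The telegraph process of Goldstein \cite{Go} and Kac \cite{Ka} is the position of a particle that travels on the line at speed $v_0$ and reverses direction at the events of a Poisson process of rate $\lambda$. Between two reversals the particle covers on average the distance $v_0/\lambda$, its mean free path. Over many reversals it resembles a Brownian motion with diffusivity $v_0^2/\lambda$. This makes it a standard model of diffusion at finite speed, see \cite{KR}.

Barrera and Lukkarinen \cite{BL} quantified the resemblance at the level of paths. They coupled the two processes on $[0,T]$ so that, for large $\lambda T$, the root mean square error averaged over time is at most of order $(\lambda T)^{1/4}\sqrt{\ln(\lambda T)}$ mean free paths. Strong approximation theorems of Koml\'os--Major--Tusn\'ady type reduce this to $\ln(\lambda T)$. Those theorems control the maximal error, for which the logarithm cannot be removed.

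We prove that the average error does not grow at all. The two processes can be coupled for all times so that, at each fixed time, they are a bounded number of mean free paths apart, with exponential tails. We prove a matching lower bound, and we show that the optimal average error has a limit as $T\to\infty$. The symmetry of the model is essential: if the flip rate depends on the direction of motion, the optimal error is of exact order $\sqrt{\ln T}$.

Our coupling follows the dyadic quantile scheme of \cite{KMT}, which ordinarily loses a bounded amount at each of logarithmically many scales. Here the loss at scale $\ell$ is only of order $\ell^{-1/2}$, so the losses are summable. There are two reasons. First, by symmetry, the variance of the midpoint of a telegraph bridge depends on the slope of the bridge only to second order. Second, we reveal positions but never velocities. Knowing the velocities at the ends of an interval would shift its midpoint by an amount of order one at every scale, whereas the positions alone carry little information about them.

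Section~\ref{sec:setting} states the results, and Section~\ref{sec:outline} reduces them to three propositions. These are proved in Sections~\ref{sec:dyadic}, \ref{sec:lower} and~\ref{sec:limit}. Appendix~\ref{ap:kernel} contains the estimates for the transition kernel, and Appendix~\ref{ap:quantile} contains a quantile inequality.

\section{\textbf{The setting and the main results}}\label{sec:setting}

We first define the model and review what is known. We then recall the distance and state the results.

\subsection{\textbf{The model}}

Let $v_0,\lambda>0$ and let $N$ be a Poisson process of rate $\lambda$. Let $\epsilon\in\{-1,1\}$ be independent of $N$, with mean $\mu\in[-1,1]$, and set
\[
X(t):=\epsilon\, v_0\int_0^t(-1)^{N(s)}\,\rmd s,\qquad t\ge0.
\]
The case $|\mu|=1$ is the free velocity flip model of \cite{BL}, and $\mu=0$ is the classical telegraph process. Given a length scale $L>0$ and a time scale $T>0$, we use the parameters of \cite{BL},
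\[
T_*:=\lambda T,\qquad L_*:=\frac{\lambda L}{v_0},\qquad \sigma^2:=\frac{v_0^2}{\lambda L^2}.
\]
Throughout, $B$ is a Brownian motion with $\E[B(t)^2]=\sigma^2t$, and $W$ is a standard Brownian motion.

We also use a \emph{unit model}, which allows for unequal rates. For $h\in\R$, let $V$ be the Markov chain on $\{-1,1\}$ that leaves the state $a$ at rate $e^{-ah}$, and put
\[
Y(t):=\int_0^tV(s)\,\rmd s.
\]
The invariant law of $V$ gives mass $e^{ah}/(2\cosh h)$ to $a$, and its mean is $m:=\tanh h$. Every telegraph process with two distinct velocities and two positive rates reduces to this model after subtracting a linear drift and rescaling space and time. The rates are equal exactly when $h=0$.

\medskip\noindent\textbf{Notation.}
We write $\|\cdot\|_p$ for the norm of $L^p(\Prob)$, and $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function. We put
\[
\psi(w):=\sqrt{1-w^2},\qquad \vs(w):=\psi(w)^{3/2},\qquad \theta(w):=\operatorname{artanh}w.
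\]
Unless stated otherwise, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $h$. In particular, they are absolute for equal rates.

\subsection{\textbf{Related works}}

For the distance $\cW_2$ recalled in \eqref{eq:metric} below, the main theorem of \cite{BL} states that
\begin{equation}\label{eq:BL}
\cW_2(L^{-1}X,B)\le CL_*^{-1}\Big(T_*^{1/4}\sqrt{\ln(T_*+3)}+T_*^{-1/2}+1\Big).
\end{equation}
In \cite{BLP} this estimate is applied to path functionals and transferred to unequal speeds with equal rates.

There is also a literature on approximation in the supremum norm, where $X$ is called a uniform transport process. Almost sure convergence was proved in \cite{GHR}, and rates were obtained in \cite{GG,CH,NP}. A logarithmic rate holds for general regenerative processes, by Theorem~1 of Bashtova and Shashkin \cite{BS}, which builds on \cite{KMT,MR}. The unit model regenerates at every second flip, so their theorem gives a coupling with
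\begin{equation}\label{eq:BS}
\Prob\Big(\sup_{t\le T}|Y(t)-mt-\vs(m)W(t)|\ge C\ln T+x\Big)\le Ce^{-cx},\qquad T\ge1,\ x>0.
\end{equation}
This already improves \eqref{eq:BL} to
\begin{equation}\label{eq:log}
\cW_2(L^{-1}X,B)\le CL_*^{-1}\ln(T_*+3),
\end{equation}
which is the best bound that we know to follow from the literature. We do not use \eqref{eq:BS} in the proofs.

Besides the dyadic scheme of \cite{KMT}, we rely on the known fact that the quantile coupling of a single random variable is more accurate in the absence of skewness, see \cite{CP,MZ}. The version that we need is proved in Appendix~\ref{ap:quantile}.

\subsection{\textbf{The path Wasserstein distance}}

As in \cite{BL}, for $p\ge1$ and two processes $Z,Z'$ restricted to $[0,T]$, we set
\begin{equation}\label{eq:metric}
c_2(Z,Z'):=\frac1T\int_0^T|Z(t)-Z'(t)|^2\,\rmd t,\qquad
\cW_p(Z,Z'):=\inf\big\|c_2(Z,Z')^{1/2}\big\|_p,
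\end{equation}
where the infimum runs over all couplings. We write $\cW_{p,T}$ when the horizon needs to be displayed.

\subsection{\textbf{Main result and consequences}}

\begin{theorem}[Sharp Brownian approximation]\label{th:main}
There is an absolute constant $C$ such that, for all $L,T,\lambda,v_0>0$, $\mu\in[-1,1]$ and $p\ge1$,
\begin{equation}\label{eq:main}
\frac1{20}\,\frac{\min\{1,\sqrt{T_*}\}}{L_*}\le\cW_p(L^{-1}X,B)\le Cp\,\frac{\min\{1,\sqrt{T_*}\}}{L_*}.
\end{equation}
Moreover, $L_*\cW_2(L^{-1}X,B)$ depends only on $T_*$ and $\mu$, and
\begin{equation}\label{eq:limit}
\lim_{T_*\to\infty}L_*^2\,\cW_2^2(L^{-1}X,B)=\kappa^2+\frac{\mu^2}4,
\end{equation}
where $\kappa$ is an absolute constant with $\frac1\pi-\frac14\le\kappa^2<\infty$.
\end{theorem}

The upper bound follows from a stronger statement, which involves neither a horizon nor a time average.

\begin{theorem}[A coupling with uniformly bounded error]\label{th:uniform}
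There is an absolute constant $c>0$ such that, for all $L,\lambda,v_0>0$ and $\mu\in[-1,1]$, the processes $X$ and $B$ can be coupled on $[0,\infty)$ with
\[
\sup_{t\ge0}\,\E\exp\big(cL_*|L^{-1}X(t)-B(t)|\big)\le2.
\]
\end{theorem}

No such coupling exists for unequal rates. In that case too we find the exact order, which lies below the bound $O(\ln T)$ given by \eqref{eq:BS}.

\begin{theorem}[Unequal flip rates]\label{th:unequal}
Let $h\neq0$. There are constants $c,C,T_0>0$, depending only on $h$, such that for every law of $V(0)$ and every $T\ge T_0$,
\[
c\sqrt{\ln T}\le\cW_{2,T}\big((Y(t)-mt)_{t\ge0},\,\vs(m)W\big)\le C\sqrt{\ln T}.
\]
\end{theorem}

\begin{remark}[Diffusive scaling]
Suppose that $T_*\to\infty$ and $T_*/L_*^2\to\zeta>0$. Then \eqref{eq:BL} gives the rate $T_*^{-1/4}\sqrt{\ln T_*}$, and \eqref{eq:log} gives $T_*^{-1/2}\ln T_*$. Theorem~\ref{th:main} gives the asymptotic equivalence
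\[
\cW_2(L^{-1}X,B)\sim\sqrt{\zeta(\kappa^2+\mu^2/4)}\;T_*^{-1/2}.
\]
The constant $\kappa$ is characterised by the variational formula \eqref{eq:kappa}. We do not determine its numerical value.
\end{remark}

\begin{remark}[The maximal error]
For $h=0$, Theorem~\ref{th:uniform} implies \eqref{eq:BS}, by a union bound over unit time intervals. In the other direction, no estimate of the maximal error can give \eqref{eq:main}, because of the Erd\H{o}s--R\'enyi phenomenon \cite{ER}. Indeed, cut $[0,T]$ into intervals of length $\frac12\ln T$. The largest increment of $W$ over these intervals is $(1+o(1))\ln T$ in probability, while $Y$ is $1$-Lipschitz. Hence $\sup_{t\le T}|Y(t)-W(t)|\ge(\frac14-o(1))\ln T$ in probability under every coupling.
\end{remark}

The Cauchy--Schwarz inequality turns \eqref{eq:main} into an estimate for the observables studied in \cite{BL,BLP}.

\begin{corollary}[Weighted Lipschitz observables]
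Let $F$ and $A\ge0$ be measurable functionals of paths on $[0,T]$ such that $|F(x)-F(y)|\le(A(x)+A(y))\,c_2(x,y)^{1/2}$ for all $x,y$. Then
\[
\big|\E F(L^{-1}X)-\E F(B)\big|\le CL_*^{-1}\big(\|A(L^{-1}X)\|_2+\|A(B)\|_2\big)
\]
whenever the right-hand side is finite.
\end{corollary}

\section{\textbf{Outline of the proofs of the main results}}\label{sec:outline}

\subsection{\textbf{Two reductions}}

Take $h=0$ and $\E V(0)=\mu$. Then $L^{-1}X$ has the law of $L_*^{-1}Y(\lambda\,\cdot)$, and $B$ has the law of $L_*^{-1}W(\lambda\,\cdot)$. Consequently,
\begin{equation}\label{eq:scaling}
\cW_{p,T}(L^{-1}X,B)=L_*^{-1}\,\cW_{p,T_*}(Y,W).
\end{equation}
From now on we work with the unit model. For a coupling of $Y$ and $W$ we write
\[
D(t):=Y(t)-mt-\vs(m)W(t),
\]
so that $D=Y-W$ when $h=0$.

Next, the initial velocity can be changed at bounded cost. Suppose that $V$ is stationary. Start a second chain $V'$ from any prescribed law, run it independently until it meets $V$, and let it follow $V$ afterwards. The meeting time is dominated by an exponential variable of rate $2\cosh h$. Hence the integral $Y'$ of $V'$ is such that $Y'-Y$ is eventually constant and
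\begin{equation}\label{eq:coalesce}
\Big\|\sup_{t\ge0}|Y'(t)-Y(t)|\Big\|_p\le Cp,\qquad p\ge1.
\end{equation}

\subsection{\textbf{The three main steps}}

\begin{proposition}[Dyadic coupling]\label{prop:dyadic}
Let $h\in\R$ and let $V$ be stationary. There is a coupling of $Y$ and $W$ on $[0,\infty)$ such that
\[
\|D(t)\|_2\le C\sqrt{\ln(t+2)}\qquad\text{for all }t\ge0.
\]
If $h=0$, it also satisfies $\|D(t)\|_p\le Cp$ for all $t\ge0$ and $p\ge1$.
\end{proposition}

\begin{proposition}[Lower bounds]\label{prop:lower}
The following estimates hold.
\begin{enumerate}
\item If $h=0$, then $\cW_{1,T}(Y,W)\ge\frac1{20}\min\{1,\sqrt T\}$ for every $T>0$ and every initial law.
\item If $h=0$ and $V$ is stationary, then $\liminf_{T\to\infty}\cW_{2,T}^2(Y,W)\ge\frac1\pi-\frac14$.
\item If $h\ne0$ and $V$ is stationary, then $\E\int_0^TD(t)^2\,\rmd t\ge cT\ln T$ for every coupling and every $T\ge2$.
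\end{enumerate}
\end{proposition}

To identify the limit, we allow a random offset between the two paths. Define
\begin{equation}\label{eq:kappa}
\kappa:=\inf_{(\xi,Y,W)}\ \sup_{t\ge0}\|\xi+Y(t)-W(t)\|_2.
\end{equation}
The infimum runs over all joint laws of a real random variable $\xi$, the unit model $Y$ with $h=0$ and stationary velocity, and a standard Brownian motion $W$. Proposition~\ref{prop:dyadic} shows that $\kappa<\infty$.

\begin{proposition}[Long time limit]\label{prop:limit}
If $h=0$ and $\E V(0)=\mu$, then $\cW_{2,T}^2(Y,W)\to\kappa^2+\mu^2/4$ as $T\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{th:main}, \ref{th:uniform} and~\ref{th:unequal}]
Let $h=0$. By Proposition~\ref{prop:dyadic} and \eqref{eq:coalesce}, for every initial law there is a coupling with $\sup_t\|D(t)\|_p\le Cp$ for all $p\ge1$. Since $k!\ge(k/e)^k$, we get
\[
\E e^{c|D(t)|}\le\sum_{k\ge0}(cCe)^k\le2
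\]
for small $c$. After rescaling, this is Theorem~\ref{th:uniform}.

For $t\le1$ we also have $\|D(t)\|_p\le t+C\sqrt{pt}$. For $p\ge2$, Minkowski's inequality therefore gives
\[
\cW_{p,T}(Y,W)\le\sup_{t\le T}\|D(t)\|_p\le Cp\min\{1,\sqrt T\}.
\]
Since $\cW_p$ is non-decreasing in $p$, this bound, Proposition~\ref{prop:lower}(1) and \eqref{eq:scaling} prove \eqref{eq:main}. The limit \eqref{eq:limit} is Proposition~\ref{prop:limit}. Its case $\mu=0$ and Proposition~\ref{prop:lower}(2) give the lower bound on $\kappa$.

For a stationary velocity, Theorem~\ref{th:unequal} follows from Propositions~\ref{prop:dyadic} and~\ref{prop:lower}(3). By \eqref{eq:coalesce}, changing the initial law changes the distance by at most a constant.
\end{proof}

\section{\textbf{Proof of Proposition~\ref{prop:dyadic}: Dyadic coupling}}\label{sec:dyadic}

Put $\bar w:=(1+|m|)/2$, so that $|m|<\bar w<1$. We use the kernels $Q_t^{ab}$ and their densities $q_t^{ab}$ from Lemma~\ref{lem:kernel}. We also use the classes $\cN(K,\ell,\beta)$ of nearly Gaussian laws defined in Appendix~\ref{ap:quantile}.

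\subsection{\textbf{The midpoint of a bridge}}

For $\ell\ge1$, $|w|<1$ and $a,b\in\{-1,1\}$, let $\nu^{ab}_{\ell,w}$ be the conditional law of
\[
\frac{Y(\ell)-\ell w}{\vs(w)\sqrt{\ell/2}}\qquad\text{given}\qquad V(0)=a,\quad V(2\ell)=b,\quad Y(2\ell)=2\ell w.
\]
By \eqref{eq:tilt} it does not depend on $h$. Statements about these laws are understood for almost every $w$. This suffices, because $Y(2\ell)$ has no atoms in $(-2\ell,2\ell)$.

\begin{lemma}[Midpoint law]\label{lem:midpoint}
There is $K=K(h)$ with the following property. Let $\ell\ge1$ and $|w|\le\bar w$. Let $(\pi_{ab})$ be a probability vector on $\{-1,1\}^2$, and put $\rho:=\sum_{a,b}\pi_{ab}(a-b)$. Then
\[
\sum_{a,b}\pi_{ab}\,\nu^{ab}_{\ell,w}\in\cN\Big(K,\ell,\frac{\rho}{\sqrt{8\psi(w)}}\Big).
\]
\end{lemma}

\begin{proof}
First fix $a,b$. Write $x=\ell v$ for the value of $Y(\ell)-\ell w$, and $u=x/(\vs(w)\sqrt{\ell/2})$. By the Markov property, the conditional law of $x$ has an absolutely continuous part with density
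\begin{equation}\label{eq:bridge}
f(x)=\frac{\sum_{a'=\pm1}q_\ell^{aa'}(\ell(w+v))\,q_\ell^{a'b}(\ell(w-v))}{q_{2\ell}^{ab}(2\ell w)}.
\end{equation}
It also has at most two atoms, which come from paths with no flip in one of the two halves. They lie at $w+v=a$ and at $w-v=b$. Their masses are $e^{-\ell}q_\ell^{ab}(\ell(w-v))/q_{2\ell}^{ab}(2\ell w)$ and $e^{-\ell}q_\ell^{ab}(\ell(w+v))/q_{2\ell}^{ab}(2\ell w)$, respectively.

We check conditions (i)--(iii) of Appendix~\ref{ap:quantile}. Condition (i) holds because $|x|\le\ell$ and $\vs(w)\ge\vs(\bar w)$.

Since $\psi''=-\psi^{-3}\le-1$, we have $\psi(w+v)+\psi(w-v)-2\psi(w)\le-v^2$. Using \eqref{eq:global} in the numerator of \eqref{eq:bridge} and \eqref{eq:local} in the denominator, we obtain $f(x)\le C\ell^{5/2}e^{-\ell v^2}$. The masses of the atoms obey the same bound, because $\psi(\pm1)=0$. As $\ell v^2=\vs(w)^2u^2/2$, condition (ii) follows.

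Now let $|v|\le(1-\bar w)/2$. There are no atoms in this range, and \eqref{eq:local} applies to every factor in \eqref{eq:bridge}. Taylor's formula gives
\begin{align*}
\psi(w+v)+\psi(w-v)-2\psi(w)&=-v^2/\vs(w)^2+O(v^4),\\
\psi(w+v)\psi(w-v)&=\psi(w)^2e^{O(v^2)},\\
\tfrac{a+a'}2\theta(w+v)+\tfrac{a'+b}2\theta(w-v)-\tfrac{a+b}2\theta(w)&=a'\theta(w)+\frac{(a-b)v}{2\psi(w)^2}+O(v^2).
\end{align*}
Since $\sum_{a'}e^{a'\theta(w)}=2/\psi(w)$, we find
\[
f(x)=\frac1{\vs(w)\sqrt{\pi\ell}}\exp\Big(-\frac{\ell v^2}{\vs(w)^2}+\frac{(a-b)v}{2\psi(w)^2}+O\big(\ell v^4+v^2+\ell^{-1}\big)\Big).
\]
Substituting $v=\vs(w)u/\sqrt{2\ell}$, we see that the density of $\nu^{ab}_{\ell,w}$ in this range is
\[
\varphi(u)\exp\Big(\frac{(a-b)u}{\sqrt{8\psi(w)\ell}}+O\Big(\frac{1+u^4}{\ell}\Big)\Big).
\]
This is condition (iii) for fixed $a,b$.

Conditions (i) and (ii) are preserved by mixtures. For (iii), Jensen's inequality and Hoeffding's lemma give
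\[
0\le\ln\sum_{a,b}\pi_{ab}e^{(a-b)y}-\rho y\le2y^2,\qquad y\in\R.
\]
We apply this with $y=u/\sqrt{8\psi(w)\ell}$, for which $y^2=O((1+u^4)/\ell)$.
\end{proof}

\subsection{\textbf{The hidden velocities}}

The next lemma shows that $\rho$ is small when only positions have been observed.

\begin{lemma}[Velocity given the positions]\label{lem:hidden}
Let $V$ be stationary and let $\ell\ge1$. Let $0=t_0<t_1<\dots<t_k$, with $k\ge1$ and all gaps at least $\ell$, and put $\cG:=\sigma(Y(t_1),\dots,Y(t_k))$. Then
\[
\big\|\E[V(t_i)\mid\cG]-m\big\|_p\le C\sqrt{p/\ell}\qquad\text{for all }0\le i\le k,\ p\ge1.
\]
\end{lemma}

\begin{proof}
Write $a_j=V(t_j)$, $x_j=Y(t_j)-Y(t_{j-1})$ and $w_j=x_j/(t_j-t_{j-1})$. We also set $w_0=w_{k+1}=m$. By stationarity and \eqref{eq:tilt}, the joint law of the $a_j$ and the $x_j$ is proportional to
\[
e^{h(a_0+a_k)/2}\prod_{j=1}^ke^{x_j\sinh h}\,Q_{t_j-t_{j-1}}^{a_{j-1}a_j}(\rmd x_j).
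\]
Let $\mathcal H$ be generated by $\cG$ and all $a_j$ with $j\ne i$. On the event $\{|w_i|\le\bar w,\ |w_{i+1}|\le\bar w\}$, formula \eqref{eq:local} shows that the conditional law of $a_i$ given $\mathcal H$ has weights proportional to
\[
\exp\Big(\frac{a_i}2\big(\theta(w_i)+\theta(w_{i+1})\big)+O(\ell^{-1})\Big).
\]
This includes the cases $i=0$ and $i=k$, because $\theta(m)=h$. On that event, the conditional mean of $a_i$ is thus $\tanh\big(\frac12(\theta(w_i)+\theta(w_{i+1}))+O(\ell^{-1})\big)$, and hence
\[
\big|\E[a_i\mid\mathcal H]-m\big|\le C\big(|w_i-m|+|w_{i+1}-m|+\ell^{-1}\big).
\]
The same inequality holds off the event. There the left-hand side is at most $2$, and one of the two slopes differs from $m$ by at least $\bar w-|m|$. By Lemma~\ref{lem:moments}, the right-hand side has $L^p$ norm at most $C\sqrt{p/\ell}$. Conditioning on $\cG\subset\mathcal H$ does not increase this norm.
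\end{proof}

\subsection{\textbf{The coupling and its error}}

\begin{proof}[Proof of Proposition~\ref{prop:dyadic}]
We proceed in four steps.

\smallskip\noindent\textbf{Step 1: Construction.}
Fix $n\ge1$, and consider the dyadic intervals
\[
I=[2j\ell,2(j+1)\ell]\subset[0,2^n],\qquad \ell\in\{1,2,4,\dots,2^{n-1}\},\quad j\in\mathbb Z.
\]
We call $\ell$ the scale of $I$. We order the intervals by decreasing scale, and from left to right within each scale. Let $I^-$, $I^\circ$ and $I^+$ be the left end, the midpoint and the right end of $I$, and put
\[
\Delta_If:=f(I^\circ)-\tfrac12\big(f(I^-)+f(I^+)\big),\qquad \Lambda_I(t):=\max\{0,\,1-|t-I^\circ|/\ell\}.
\]
Let $\cG_I$ be generated by $Y(2^n)$ and the values of $Y$ at the midpoints of the intervals preceding $I$. Let $F_I$ be the conditional distribution function of $\Delta_IY$ given $\cG_I$, regarded as a function of these values.

For a standard Brownian motion $W$, the variables $g_I:=\Delta_IW/\sqrt{\ell/2}$ are independent standard Gaussians. Sample $Y(2^n)$ independently of $W$, and then define successively
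\[
\Delta_IY:=F_I^{-1}(\Phi(g_I)).
\]
Each $g_I$ is independent of the values of $Y$ constructed before it. Hence $(Y(j))_{0\le j\le2^n}$ has the correct law. We sample the rest of the path from its conditional law given this vector.

\smallskip\noindent\textbf{Step 2: The error on one interval.}
Define the $\cG_I$-measurable variables
\[
w_I:=\frac{Y(I^+)-Y(I^-)}{2\ell},\qquad z_I:=\sqrt\ell\,|w_I-m|,\qquad \rho_I:=\E[V(I^-)-V(I^+)\mid\cG_I].
\]
Together with $0$, the times observed in $\cG_I$ form a grid with gaps $\ell$ or $2\ell$, and $I$ is one of its cells. Lemmas~\ref{lem:moments} and~\ref{lem:hidden} therefore give
\begin{equation}\label{eq:inputs}
\|z_I\|_p+\|g_I\|_p\le C\sqrt p,\qquad \|\rho_I\|_p\le C\sqrt{p/\ell}.
\end{equation}
Split $\Delta_ID=r_I+e_I$, where
\[
r_I:=\Delta_IY-\vs(w_I)\Delta_IW,\qquad e_I:=\big(\vs(w_I)-\vs(m)\big)\Delta_IW.
\]

Given $V(I^-)$ and $V(I^+)$, the velocity inside $I$ is independent of the velocity outside $I$. So, on $\{|w_I|\le\bar w\}$, the conditional law of $\Delta_IY/(\vs(w_I)\sqrt{\ell/2})$ given $\cG_I$ is the mixture of the laws $\nu^{ab}_{\ell,w_I}$ with weights $\Prob(V(I^-)=a,V(I^+)=b\mid\cG_I)$. On this event, Lemmas~\ref{lem:midpoint} and~\ref{lem:quantile} yield
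\[
|r_I|\le C|\rho_I|+C\ell^{-1/2}(1+|g_I|^3).
\]
On the complementary event we have $z_I\ge c\sqrt\ell$, and thus
\[
|r_I|\le\ell+\sqrt\ell\,|g_I|\le C\ell^{-1/2}\big(z_I^3+z_I^2|g_I|\big).
\]
By \eqref{eq:inputs} and H\"older's inequality, $\|r_I\|_p\le Cp^{3/2}\ell^{-1/2}$. Lemma~\ref{lem:moments} also gives $\|r_I\|_p\le\|\Delta_IY\|_p+\|\Delta_IW\|_p\le C\sqrt{p\ell}$. Together, these bounds read
\begin{equation}\label{eq:r}
\|r_I\|_p\le Cp\,\min\big\{\sqrt{p/\ell},\sqrt{\ell/p}\big\}.
\end{equation}

\smallskip\noindent\textbf{Step 3: Summation over the scales.}
The piecewise linear interpolation of $D$ between the integers is
\[
\bar D(t)=2^{-n}tD(2^n)+\sum_I\Lambda_I(t)\,\Delta_ID,\qquad 0\le t\le2^n.
\]
Since $Y$ is $1$-Lipschitz, $\|D(t)-\bar D(t)\|_p\le C\sqrt p$. For $t\le2^{n/2}$, Lemma~\ref{lem:moments} gives $\|2^{-n}tD(2^n)\|_p\le C\sqrt p$. At each scale, at most one interval has $\Lambda_I(t)\ne0$. Moreover, the sum over dyadic $\ell$ of the minimum in \eqref{eq:r} is bounded by an absolute constant. Therefore
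\begin{equation}\label{eq:decomposition}
\Big\|D(t)-\sum_I\Lambda_I(t)e_I\Big\|_p\le Cp,\qquad t\le2^{n/2},\ p\ge1.
\end{equation}

Suppose that $h=0$. Then $|\vs(w)-\vs(0)|\le w^2$ on $[-1,1]$, so that
\[
|e_I|\le\min\big\{\ell^{-1/2}z_I^2,\sqrt\ell\big\}\,|g_I|.
\]
Thus $e_I$ also satisfies \eqref{eq:r}, and $\|D(t)\|_p\le Cp$ for $t\le2^{n/2}$.

For general $h$ we have $|\vs(w)-\vs(m)|\le C|w-m|$ on $[-1,1]$, whence $\|e_I\|_2\le C$. The $e_I$ are orthogonal, because $g_I$ is centred and independent of the vector formed by $w_I$ and the preceding $e_J$. Since $\Lambda_I(t)\le\min\{1,t/\ell\}$, we obtain
\[
\Big\|\sum_I\Lambda_I(t)e_I\Big\|_2^2\le C\sum_{k\ge0}\min\{1,t2^{-k}\}^2\le C\ln(t+2).
\]
With \eqref{eq:decomposition}, this gives $\|D(t)\|_2\le C\sqrt{\ln(t+2)}$ for $t\le2^{n/2}$.

\smallskip\noindent\textbf{Step 4: Passage to the half-line.}
For each $n$ we have constructed a law of $(Y,W)$ on $\mathcal C([0,\infty),\R)^2$. The marginals do not depend on $n$, so these laws are tight and every subsequential limit is a coupling. For fixed $t$ and $p$, the moment $\E|D(t)|^p$ is lower semicontinuous under weak convergence. Any such limit therefore satisfies the bounds of Step~3 for all $t\ge0$.
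\end{proof}

\section{\textbf{Proof of Proposition~\ref{prop:lower}: Lower bounds}}\label{sec:lower}

In this section the coupling is arbitrary, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2([0,T],\rmd t)$.

\subsection{\textbf{Finite speed}}

Let $h=0$ and $\tau:=\min\{1,T\}/4$. Since $Y$ is $1$-Lipschitz,
\[
\E|D(t+\tau)-D(t)|\ge\sqrt{2\tau/\pi}-\tau\ge\big(\sqrt{2/\pi}-\tfrac12\big)\sqrt\tau.
\]
We integrate over $t\in[0,T-\tau]$ and use $T-\tau\ge3T/4$. This gives
\[
\E\,c_2(Y,W)^{1/2}\ge\frac1T\int_0^T\E|D(t)|\,\rmd t\ge\frac38\big(\sqrt{2/\pi}-\tfrac12\big)\sqrt\tau\ge\frac1{20}\min\{1,\sqrt T\},
\]
which is Item~(1).

\subsection{\textbf{Covariances}}

Let $h=0$ and let $V$ be stationary, so that $\E[V(s)V(t)]=e^{-2|t-s|}$. We compare covariances, in the spirit of Gelbrich's bound \cite{Ge}. The functions
\[
\phi_j(t):=\sqrt{2/T}\,\sin(\omega_jt),\qquad \omega_j:=(j-\tfrac12)\pi/T,\quad j\ge1,
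\]
are orthonormal. For $f=Y$ or $f=W$, integration by parts gives $\omega_j\langle f,\phi_j\rangle=\sqrt{2/T}\int_0^T\cos(\omega_jt)\,\rmd f(t)$. Hence $\omega_j^2\,\E\langle W,\phi_j\rangle^2=1$, and
\[
\omega_j^2\,\E\langle Y,\phi_j\rangle^2=\frac2T\int_0^T\!\!\int_0^T\cos(\omega_js)\cos(\omega_jt)e^{-2|t-s|}\,\rmd s\,\rmd t=\frac4{4+\omega_j^2}+O(T^{-1}).
\]
The last equality follows by extending the inner integral to $\R$, and it is uniform in $j$. By Bessel's inequality and the triangle inequality,
\[
\cW_{2,T}^2(Y,W)\ge\frac1T\sum_j\big(\|\langle W,\phi_j\rangle\|_2-\|\langle Y,\phi_j\rangle\|_2\big)^2.
\]
Keep only the $\omega_j$ in a compact subinterval of $(0,\infty)$, let $T\to\infty$ in the resulting Riemann sum, and then enlarge the subinterval. With the substitution $\omega=2\tan\alpha$, we get
\[
\liminf_{T\to\infty}\cW_{2,T}^2(Y,W)\ge\frac1\pi\int_0^\infty\Big(1-\frac2{\sqrt{4+\omega^2}}\Big)^2\frac{\rmd\omega}{\omega^2}=\frac1{2\pi}\int_0^{\pi/2}\tan^2\frac\alpha2\,\rmd\alpha=\frac1\pi-\frac14.
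\]
This is Item~(2).

\subsection{\textbf{Skewness at every scale}}

Let $h\ne0$ and let $V$ be stationary. Put $\widetilde V:=V-m$ and $\gamma:=2\cosh h$. For $s\le t$ we have
\[
\E[\widetilde V(t)\mid V(s)]=e^{-\gamma(t-s)}\widetilde V(s),\qquad \widetilde V(t)^2=1-m^2-2m\widetilde V(t).
\]
By the Markov property, it follows that
\begin{equation}\label{eq:three}
\E\big[\widetilde V(t_1)\widetilde V(t_2)\widetilde V(t_3)\big]=-2m(1-m^2)e^{-\gamma(t_3-t_1)},\qquad t_1\le t_2\le t_3.
\end{equation}

For a dyadic interval $I\subset[0,T]$ of scale $\ell\ge1$, set
\[
A_I:=\ell^{-1/2}\int\Lambda_I(t)\widetilde V(t)\,\rmd t,\qquad G_I:=\ell^{-1/2}\vs(m)\int\Lambda_I(t)\,\rmd W(t).
\]
The function $\Lambda_I$ is an average of indicators of subintervals of $I$. Hence Lemma~\ref{lem:moments} gives $\|A_I\|_4\le C$. The variable $G_I$ is a centred Gaussian of bounded variance.

The right-hand side of \eqref{eq:three} has a constant non-zero sign. In the triple integral for $\E A_I^3$, keep only the times in the middle half of $I$ with $t_3-t_1\le\frac12$. This yields $|\E A_I^3|\ge c\ell^{-1/2}$. Since $\E G_I^3=0$,
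\[
c\ell^{-1/2}\le\big|\E[(A_I-G_I)(A_I^2+A_IG_I+G_I^2)]\big|\le C\|A_I-G_I\|_2.
\]

The Haar functions $H_I:=-\sqrt{\ell/2}\,\Lambda_I'$ are orthonormal, and integration by parts gives $\langle D,H_I\rangle=\ell(A_I-G_I)/\sqrt2$. Therefore $\E\langle D,H_I\rangle^2\ge c\ell$. There are $\lfloor\log_2T\rfloor$ dyadic scales with $1\le\ell\le T/2$, and each has at least $T/(4\ell)$ intervals inside $[0,T]$. Bessel's inequality now gives Item~(3), and Proposition~\ref{prop:lower} is proved. \qed

\section{\textbf{Proof of Proposition~\ref{prop:limit}: Long time limit}}\label{sec:limit}

The main point is that the offset $\xi$ in \eqref{eq:kappa} can be absorbed into the Brownian motion. We do this with a flow that preserves a Gaussian measure, a classical tool on Wiener space, see \cite{Cr}. Only finite-dimensional flows are needed here.

\begin{lemma}[Absorbing a centred offset]\label{lem:absorb}
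Let $W$ be a standard Brownian motion, and let $\xi$ be a centred square integrable random variable on the same probability space. For every $\vep>0$ there are $t_0<\infty$ and, on an extension of the space, a standard Brownian motion $\widehat W$ such that
\[
\sup_{t\ge t_0}\|\widehat W(t)-W(t)-\xi\|_2\le\vep.
\]
\end{lemma}

\begin{proof}
Apply the randomised probability integral transform to the conditional law of $\xi$ given $W$. This produces a standard Gaussian $Z_0$, independent of $W$, such that $\xi$ is almost surely a function of $(Z_0,W)$. By martingale convergence, there are $\delta>0$, an integer $k$ and a function $f$ with $\E f(Z)=0$ and $\|\xi-f(Z)\|_2<\vep/2$, where
\[
Z:=(Z_0,\dots,Z_k),\qquad Z_j:=\delta^{-1/2}\big(W(j\delta)-W((j-1)\delta)\big)\quad(1\le j\le k).
\]
Let $\phi$ be the standard Gaussian density on $\R^{k+1}$. The functions $-\phi^{-1}\operatorname{div}(u\phi)$, with $u\in C_c^\infty(\R^{k+1};\R^{k+1})$, are dense among the centred functions of $L^2(\phi)$. Indeed, a function orthogonal to all of them has zero distributional gradient. We may thus assume that $f=-\phi^{-1}\operatorname{div}(u\phi)$ for such a $u$.

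For $S\ge1$, put $t_0:=k\delta+S$ and $G:=S^{-1/2}(W(t_0)-W(k\delta))$. On $\R\times\R^{k+1}$ consider the system
\[
\dot g=f(z),\qquad \dot z=-g\,u(z).
\]
The vector field is smooth and grows at most linearly, so it has a global flow. The flow preserves the standard Gaussian measure, since
\[
\partial_g\big(f(z)\varphi(g)\phi(z)\big)+\operatorname{div}_z\big(-g\,u(z)\varphi(g)\phi(z)\big)=0.
\]
Let $(\widehat G,\widehat Z)$ be the image of $(G,Z)$ at time $S^{-1/2}$. The functions $u$ and $f$ are bounded and $f$ is Lipschitz, so
\begin{equation}\label{eq:flow}
|\widehat Z-Z|+\big|\sqrt S(\widehat G-G)-f(Z)\big|\le C_u(1+|G|)S^{-1/2},
\end{equation}
with $C_u$ independent of $S$.

Define $\widehat W$ by replacing the normalised increments $Z_1,\dots,Z_k,G$ of $W$ with $\widehat Z_1,\dots,\widehat Z_k,\widehat G$. We keep the Brownian bridges on these $k+1$ intervals, as well as the increments after $t_0$. The parts that we keep are independent of $(G,Z)$, so $\widehat W$ is a standard Brownian motion. For $t\ge t_0$,
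\[
\widehat W(t)-W(t)=\sqrt\delta\sum_{j=1}^k(\widehat Z_j-Z_j)+\sqrt S(\widehat G-G).
\]
By \eqref{eq:flow}, this is within $\vep/2$ of $f(Z)$ in $L^2$ once $S$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
If the initial velocity has mean $\mu$, then $\E D(t)=\mu(1-e^{-2t})/2$ under every coupling. Hence, uniformly over the couplings,
\begin{equation}\label{eq:centre}
\frac1T\int_0^T\E D(t)^2\,\rmd t=\frac1T\int_0^T\E\big(D(t)-\tfrac\mu2\big)^2\,\rmd t+\frac{\mu^2}4+O(T^{-1}).
\end{equation}

\smallskip\noindent\textbf{Step 1: Upper bound.}
Choose a triple $(\xi,Y,W)$ for which the supremum in \eqref{eq:kappa} is at most $\kappa+\vep$. Taking $t=0$ shows that $\xi\in L^2$. Since $Y(t)-W(t)$ is centred, centring $\xi$ does not increase the supremum, and we assume that $\E\xi=0$.

Let $Y'$ be the process in \eqref{eq:coalesce} whose initial velocity has mean $\mu$. Then $Y'(t)-Y(t)$ converges in $L^2$ to a variable $\xi'$ of mean $\mu/2$. Apply Lemma~\ref{lem:absorb} to the centred variable $\xi'-\mu/2-\xi$. The resulting Brownian motion satisfies
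\[
\limsup_{t\to\infty}\big\|Y'(t)-\widehat W(t)-\tfrac\mu2\big\|_2\le\sup_{t\ge0}\|\xi+Y(t)-W(t)\|_2+\vep\le\kappa+2\vep.
\]
We use \eqref{eq:centre} for the pair $(Y',\widehat W)$ and let $\vep\to0$. This shows that the upper limit of the squared distance is at most $\kappa^2+\mu^2/4$.

\smallskip\noindent\textbf{Step 2: Lower bound.}
We use the Krylov--Bogolyubov averaging argument. Let $\alpha$ be the lower limit of the squared distance, which is finite by Step~1. Choose $T_n\to\infty$ and couplings on $[0,T_n]$ whose costs tend to $\alpha$, and extend them to couplings on $[0,\infty)$. Under the $n$-th coupling, take an independent time $\tau_n$, uniform on $[0,T_n]$, and set
\[
\xi_n:=D(\tau_n)-\tfrac\mu2,\qquad Y_n:=Y(\tau_n+\cdot)-Y(\tau_n),\qquad W_n:=W(\tau_n+\cdot)-W(\tau_n).
\]
The $\xi_n$ are bounded in $L^2$, and each $W_n$ is a standard Brownian motion. Each $Y_n$ is a unit model whose initial velocity has mean $\mu\E e^{-2\tau_n}$, which tends to $0$. So a subsequence of $(\xi_n,Y_n,W_n)$ converges in law to a triple that is admissible in \eqref{eq:kappa}.

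For fixed $t\ge0$ and $M>0$,
\[
\E\min\big\{M,(\xi_n+Y_n(t)-W_n(t))^2\big\}\le\frac1{T_n}\int_0^{T_n}\E\big(D(s)-\tfrac\mu2\big)^2\,\rmd s+\frac{Mt}{T_n}.
\]
By \eqref{eq:centre}, the right-hand side tends to $\alpha-\mu^2/4$. Let $n\to\infty$ along the subsequence, then let $M\to\infty$, and take the supremum over $t$. This gives $\kappa^2\le\alpha-\mu^2/4$.
\end{proof}

\appendix

\section{\textbf{Kernel and moment estimates}}\label{ap:kernel}

The explicit formulas in this appendix are classical, see \cite{Go,KR}. We derive them in the form used above. For $h=0$, let
\[
Q_t^{ab}(\rmd x):=\Prob\big(Y(t)\in\rmd x,\ V(t)=b\mid V(0)=a\big).
\]

\begin{lemma}[Transition kernel]\label{lem:kernel}
We have $Q_t^{ab}(\rmd x)=\mathbf 1_{\{a=b\}}e^{-t}\delta_{at}(\rmd x)+q_t^{ab}(x)\,\rmd x$, where $q_t^{ab}$ vanishes outside $(-t,t)$. For $t\ge1$ and $|w|<1$,
\begin{equation}\label{eq:global}
q_t^{ab}(tw)\le t\,e^{t(\psi(w)-1)}.
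\end{equation}
Moreover, uniformly for $t\ge1$ and for $w$ in a fixed compact subset of $(-1,1)$,
\begin{equation}\label{eq:local}
q_t^{ab}(tw)=\frac1{2\sqrt{2\pi t\psi(w)}}\exp\Big(t(\psi(w)-1)+\frac{a+b}2\theta(w)+O(t^{-1})\Big).
\end{equation}
\end{lemma}

\begin{proof}
The atom comes from the path without flips. Any other path has $i\ge1$ runs to the right and $j\ge1$ runs to the left, with $i-j=(a+b)/2$. If it ends at $tw$, these runs have total durations $t_\pm=t(1\pm w)/2$. Integrating over the two simplices of run lengths gives
\[
q_t^{ab}(tw)=\frac{e^{-t}}2\sum_{i-j=(a+b)/2}\frac{t_+^{i-1}\,t_-^{j-1}}{(i-1)!\,(j-1)!}=\frac{e^{-t}}2\,e^{(a+b)\theta(w)/2}\,\mathcal I_{|a+b|/2}(t\psi(w)),
\]
where $\mathcal I_0,\mathcal I_1$ are the modified Bessel functions. For $t\ge1$, a termwise comparison bounds the series by $t\,\mathcal I_0(t\psi(w))\le te^{t\psi(w)}$, which proves \eqref{eq:global}. Both Bessel functions are positive and continuous on $(0,\infty)$, and both equal $e^r(2\pi r)^{-1/2}(1+O(r^{-1}))$ as $r\to\infty$. This proves \eqref{eq:local}.
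\end{proof}

Now fix the initial velocity. On $[0,t]$, the path law with parameter $h$ has, with respect to the path law with parameter $0$, the density
\begin{equation}\label{eq:tilt}
\exp\Big(\frac h2\big(V(t)-V(0)\big)+Y(t)\sinh h-t(\cosh h-1)\Big).
\end{equation}
Indeed, a jump out of the state $a$ contributes the factor $e^{-ah}$, and these factors telescope. The holding times contribute $\exp(-\int_0^t(e^{-hV(s)}-1)\,\rmd s)$, and $e^{-hV}=\cosh h-V\sinh h$.

\begin{lemma}[Moments of the increments]\label{lem:moments}
For every initial law and all $s\ge0$, $t>0$ and $p\ge1$,
\[
\|Y(s+t)-Y(s)-mt\|_p\le C\sqrt{pt}.
\]
\end{lemma}

\begin{proof}
The case $t\le1$ is immediate, and by the Markov property we may take $s=0$. Given $y\in\R$, define $h'$ by $\sinh h'=\sinh h+y$. Then $|h'-h|\le|y|$. Also $\cosh h'-\cosh h\le my+y^2/2$, because $x\mapsto\sqrt{1+x^2}$ has second derivative at most $1$. The ratio of the densities \eqref{eq:tilt} for $h'$ and $h$ has mean one under the law with parameter $h$. It follows that
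\[
\E e^{y(Y(t)-mt)}\le e^{|y|+ty^2/2}.
\]
Chernoff's bound gives $\Prob(|Y(t)-mt|>1+x)\le2e^{-x^2/(2t)}$ for $x\ge0$, which implies the claim for $t\ge1$.
\end{proof}

\section{\textbf{A quantile inequality}}\label{ap:quantile}

Let $K\ge1$, $\ell\ge1$ and $|\beta|\le K$. A probability measure $\nu$ on $\R$ belongs to $\cN(K,\ell,\beta)$ if the following three conditions hold.
\begin{itemize}
\item[(i)] The support of $\nu$ is contained in $[-K\sqrt\ell,K\sqrt\ell]$.
\item[(ii)] For all $x\ge0$, we have $\nu(\{|u|\ge x\})\le K\ell^Ke^{-x^2/K}$.
\item[(iii)] On $\{|u|\le\sqrt\ell/K\}$, the measure $\nu$ has the density $\varphi(u)\exp(\beta u/\sqrt\ell+R(u))$, where $|R(u)|\le K(1+u^4)/\ell$.
\end{itemize}
The next lemma is a variant of the inequalities in \cite{CP,MZ}.

\begin{lemma}[Cubic quantile inequality]\label{lem:quantile}
Let $\nu\in\cN(K,\ell,\beta)$ have distribution function $F$. Then
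\[
\Big|F^{-1}(\Phi(g))-g-\frac\beta{\sqrt\ell}\Big|\le C\,\frac{1+|g|^3}\ell\qquad\text{for all }g\in\R,
\]
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $K$. For any fixed $\ell_0$ and $\eta>0$, condition (i) gives the claim when $\ell\le\ell_0$ or $|g|\ge\eta\sqrt\ell$. We may therefore take $\ell$ large and $|g|\le\eta\sqrt\ell$, with $\eta$ small. Since $\varphi(u)e^{\beta u/\sqrt\ell}=\varphi(u-\beta/\sqrt\ell)e^{\beta^2/(2\ell)}$, a translation and an enlargement of $K$ reduce the proof to $\beta=0$.

\smallskip\noindent\textbf{Step 1: Tail probabilities.}
Put $\bar\Phi:=1-\Phi$ and $b:=\sqrt\ell/(4K)$, and let $0\le x\le b/2$. Let $U$ be a standard Gaussian conditioned to exceed $x$, and set $H:=(U^2-x^2)/2$. Since $\varphi(u)/\bar\Phi(u)\ge u$, we have $\Prob(H>y)\le e^{-y}$. By (iii) and $U^4\le2x^4+8H^2$,
\[
\frac{\nu((x,b])}{\bar\Phi(x)}=\E\big[e^{R(U)};\,U\le b\big],\qquad |R(U)|\le\frac{K(1+2x^4)}\ell+\frac{8KH^2}\ell.
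\]
On $\{U\le b\}$ we have $8KH^2/\ell\le H/4$, and hence $|e^{\pm8KH^2/\ell}-1|\le8K\ell^{-1}H^2e^{H/4}$. Moreover, $\Prob(U>b)\le e^{-3b^2/8}$. It follows that $\E[e^{\pm8KH^2/\ell};\,U\le b]=1+O(\ell^{-1})$, and so
\[
\nu((x,b])=\bar\Phi(x)\exp O\big((1+x^4)/\ell\big).
\]
In particular $\nu((x,b])\ge ce^{-Cx^2}$, whereas (ii) gives $\nu((b,\infty))\le K\ell^Ke^{-\ell/(16K^3)}$. Thus there is $\eta_0>0$ such that, for large $\ell$,
\begin{equation}\label{eq:tail}
\big|\ln\nu((x,\infty))-\ln\bar\Phi(x)\big|\le C\,\frac{1+x^4}\ell
\end{equation}
for $0\le x\le2\eta_0\sqrt\ell$. The same holds for the reflection of $\nu$. Passing to complements extends \eqref{eq:tail} to $-1\le x\le0$.

\smallskip\noindent\textbf{Step 2: Inversion.}
Let $0\le g\le\eta\sqrt\ell$ with $\eta\le\eta_0$, and put $d:=M(1+g^3)/\ell$. Suppose for the moment that $d\le(1+g)/2$. Then \eqref{eq:tail} applies at $g\pm d$, with an error of at most $C(1+g^4)/\ell$. On $[-1,\infty)$, the derivative of $-\ln\bar\Phi(x)$ is at least $c(1+|x|)$. Hence
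\[
|\ln\bar\Phi(g\pm d)-\ln\bar\Phi(g)|\ge cd(1+g)\ge cM(1+g^4)/\ell.
\]
These constants do not depend on $M$ or $\eta$. For $M$ large enough, we conclude that
\[
\nu((g+d,\infty))<\bar\Phi(g)<\nu((g-d,\infty)),
\]
and therefore $|F^{-1}(\Phi(g))-g|\le d$. With $M$ now fixed, we have $d\le M/\ell+M\eta^2g$, so the supposition $d\le(1+g)/2$ holds for small $\eta$ and large $\ell$. The same argument for the reflected measure covers negative $g$.
\end{proof}

\end{document}
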